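\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\en}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\dhat}{\widehat{\operatorname{d}}}
\newcommand{\clu}{\operatorname{clust}}
\newcommand{\ces}{\operatorname{cr}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{On weak sequential completeness of Banach spaces with decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B09, 60G42}
\keywords{weakly sequentially complete Banach space; decoupling; UMD$^-$ space; analytic UMD space; weak Banach--Saks property}

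\begin{abstract}
We prove that a Banach space satisfying the one-sided decoupling inequality for martingales (the property UMD$^-$), even if only for Paley--Walsh martingales, is weakly sequentially complete and has the weak Banach--Saks property. Both conclusions are quantitative. In particular, a UMD$^-$ space satisfies the inequality of Godefroy, Kalton and Li up to its decoupling constant. This extends the theorems of Steinhaus and Szlenk from $L^1$ to a class defined by a local condition, which includes all analytic UMD spaces. Two examples mark the limits of the result. One of them is a Schur space that has no quantitative form of weak sequential completeness although all its ultrapowers are weakly sequentially complete.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A Banach space is \emph{weakly sequentially complete} when its weakly Cauchy sequences converge weakly. It has the \emph{weak Banach--Saks property} when each weakly null sequence has a subsequence whose Ces\`aro means tend to zero in norm. The space $L^1$ has the first property by a theorem of Steinhaus and the second by a theorem of Szlenk \cite{Sz}. We show that quantitative forms of both follow from a single martingale inequality. Scalars are real until the last section.

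We use the notation of Kalenda, Pfitzner and Spurn\'y \cite{KPS}. For a bounded sequence $(x_k)$ in $X$, let $\clu(x_k)$ be the set of its weak$^*$ cluster points in $X^{**}$, and put
\[
\delta(x_k)=\operatorname{diam}\clu(x_k)=\sup_{\varphi\in B_{X^*}}\Bigl(\limsup_k\varphi(x_k)-\liminf_k\varphi(x_k)\Bigr).
\]
We write $\dd(A,B)$ for the distance between two sets and $\dhat(A,B)=\sup_{a\in A}\dd(a,B)$. The quantitative form of weak sequential completeness is the requirement that
\begin{equation}\label{qwsc}
\dhat(\clu(x_k),X)\le C\,\delta(x_k)
\end{equation}
for all bounded sequences in $X$. Godefroy, Kalton and Li \cite[Lemma IV.7]{GKL} proved \eqref{qwsc} with $C=1$ for $L$-embedded spaces, and Godefroy \cite[p.~829]{Go} asked which spaces satisfy it after a renorming. In \cite{KPS} the constant was lowered to $\frac12$, and a Schur space was constructed in which \eqref{qwsc} fails for every $C$. See \cite{Ka} for later developments.

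Being $L$-embedded is an isometric condition on the position of $X$ in its bidual. The condition considered here is isomorphic and involves only the finite-dimensional subspaces of $X$. Let $1\le p<\infty$ and $\beta\ge1$, and consider the inequality
\begin{equation}\label{dec}
\Bigl\|\sum_{k=1}^n d_k\Bigr\|_{L^p(X)}\le\beta\,\Bigl\|\sum_{k=1}^n\ep_kd_k\Bigr\|_{L^p(X)}.
\end{equation}
Here $(d_k)$ is an $X$-valued martingale difference sequence on a finite probability space, and $(\ep_k)$ is a Rademacher sequence independent of it. We say that $X$ is a \emph{UMD$^-$ space} with constant $\beta$ if \eqref{dec} holds for all $(d_k)$. We say that $X$ has \emph{dyadic decoupling} with constant $\beta$ if it holds for Paley--Walsh martingales, that is, for $d_k=r_kv_k(r_1,\dots,r_{k-1})$ with $(r_k)$ a Rademacher sequence.

These inequalities go back to Garling \cite{Ga90}. Both hold in UMD spaces and in $L^1$. For separable $X$, dyadic decoupling does not depend on $p$ and is equivalent to the upper Burkholder--Davis--Gundy inequality for $X$-valued Brownian integrals \cite{CG}. It follows from the decoupling inequality for tangent sequences studied in \cite{CV}, and from the analytic UMD property (see Section~\ref{final}).

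Maurey \cite{Ma} and Aldous \cite{Al} proved that UMD spaces are reflexive. Much less has been known under the one-sided hypothesis. It implies finite cotype \cite{Ga90}, and together with nontrivial type it implies martingale type and hence superreflexivity (see \cite{Pi}). These facts leave weak sequential completeness undecided, since finite cotype does not imply it \cite{Ja}.

To treat the Banach--Saks property at the same time we introduce the \emph{Ces\`aro radius}
\[
\ces(x_k)=\inf_{z\in X}\ \lim_{m\to\infty}\ \sup_{A\subset\en,\ |A|=m}\Bigl\|z-\frac1m\sum_{k\in A}x_k\Bigr\|.
\]
(Related quantities are studied in \cite{BKS}.) The limit exists because an average of $m+1$ terms is a convex combination of averages of $m$ terms. For each $m$, every point of $\clu(x_k)$ lies in the weak$^*$ closure of the set of averages of $m$ terms. Hence in every Banach space
\begin{equation}\label{easy}
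\dhat(\clu(x_k),X)\le\ces(x_k)\qquad\text{and}\qquad\delta(x_k)\le2\ces(x_k).
\end{equation}
If $\ces(x_k)=0$, the closed convex hulls of these sets decrease to a single point $z\in X$. Then $x_k\to z$ weakly, and the Ces\`aro means of every subsequence converge to $z$ in norm. We denote by $\widetilde\delta(x_k)$ and $\widetilde{\ces}(x_k)$ the infima of $\delta$ and $\ces$ over all subsequences of $(x_k)$.

\begin{thm}\label{main}
Let $X$ be a Banach space. Put $C=\beta$ if $X$ is a UMD$^-$ space with constant $\beta$, and $C=\beta\,2^{16\beta^2+2}$ if $X$ is only assumed to have dyadic decoupling with constant $\beta$. Then every bounded sequence $(x_k)$ in $X$ satisfies
\begin{equation}\label{main1}
\dhat(\clu(x_k),X)\le C\,\delta(x_k)
\end{equation}
and has a subsequence $(x_{k_j})$ with
\begin{equation}\label{main2}
\ces(x_{k_j})\le C\,\delta(x_k).
\end{equation}
Consequently $\frac12\,\widetilde\delta(x_k)\le\widetilde{\ces}(x_k)\le C\,\widetilde\delta(x_k)$.
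\end{thm}

The case $\delta(x_k)=0$, combined with Rosenthal's $\ell_1$-theorem \cite{Ro}, gives the following.

\begin{cor}\label{cor}
Let $X$ have dyadic decoupling.
\begin{itemize}
\item[(i)] $X$ is weakly sequentially complete and has the weak Banach--Saks property.
\item[(ii)] Every bounded sequence in $X$ has a subsequence which is either equivalent to the canonical basis of $\ell_1$, or such that the Ces\`aro means of all its subsequences converge in norm.
\item[(iii)] If $X$ does not contain $\ell_1$, then $X$ is reflexive and has the Banach--Saks property.
\end{itemize}
\end{cor}

The closest earlier results known to us are those of Guerre and Laprest\'e \cite{GL}, who proved (i) for the stable spaces of Krivine and Maurey, and of Silber \cite{Si}, who proved weak sequential completeness for spaces whose weakly compact sets are super weakly compact. Stability is an isometric condition, and Silber's hypothesis fails in $(\bigoplus_n\ell_1^n)_{\ell_2}$, which is a UMD$^-$ space.

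\begin{remark}
(a) The constant $C=\beta$ is optimal up to an absolute factor. The spaces $X_n$ of Section~\ref{sec:ex2} are $(2n+1)$-isomorphic to $\ell_1$, so their UMD$^-$ constants are $O(n)$, while \eqref{qwsc} fails in $X_n$ for $C<n/2$.

(b) The passage to a subsequence in \eqref{main2} is necessary. The sequence in $\ell_2$ in which each $e_n$ is repeated $n$ times has $\delta=0$ and $\ces=1$.

(c) Decoupling is not necessary for \eqref{qwsc}. The space $(\bigoplus_n\ell_\infty^n)_{\ell_1}$ is $L$-embedded and has no finite cotype.
\end{remark}

Reflexivity of UMD spaces can be proved with martingales whose length depends only on the UMD constant. In Theorem~\ref{main} the length has to depend on the sequence, as the next example shows.

\begin{example}\label{ex1}
There is a Banach space $Y$ which is not weakly sequentially complete and has the following property. For each $d\in\en$ there is a closed subspace of finite codimension in $Y$ all of whose $d$-dimensional subspaces are $5$-isomorphic to subspaces of $\ell_1$.
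\end{example}

Thus, for each $n$, the Paley--Walsh martingales of length $n$ in a suitable finite-codimensional subspace of $Y$ satisfy \eqref{dec} with an absolute constant.

Since \eqref{dec} passes to ultrapowers, one might expect \eqref{main1} to follow by compactness from the weak sequential completeness of all ultrapowers. The second example, which strengthens \cite[Example~4]{KPS}, shows that it does not.

\begin{example}\label{ex2}
There is a separable Banach space $X$ with the Schur property such that every ultrapower of $X$ is weakly sequentially complete, but for every $C>0$ some bounded sequence $(x_k)$ in $X$ satisfies
\[
\dd(\clu(x_k),X)>C\,\delta(x_k).
\]
\end{example}

\section{Proof of Theorem~\ref{main}}

We build a martingale that performs a random binary search among the indices of the sequence. The indices left below the search are visited in increasing order. They receive weights for which their total contribution is of the order of $\delta(x_k)$, whatever the signs. The indices left above the search form a Schreier set, so their contributions cannot cancel each other. An index is left above only when a short scalar martingale is much larger than its randomized version, and this makes the two sides of \eqref{dec} differ.

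Binary search is the classical way of turning James's triangular configurations into martingales (see \cite{Ge,Pi}). The weights in Lemma~\ref{weights} are a variant of the repeated averages of Argyros, Mercourakis and Tsarpalias \cite{AMT}. The three lemmas below do not use \eqref{dec}. The first one normalizes the sequence.

\begin{lemma}\label{normal}
Let $(x_k)$ be a bounded sequence in a Banach space $X$ and let $x^{**}\in\clu(x_k)$. There is a number $\rho\ge\dd(x^{**},X)$ such that $\ces(x_{k_j})\le\rho$ for some subsequence, and such that for each $\ep>0$ there is a sequence $(y_k)$ in $X$ with the following properties.
\begin{itemize}
\item[(a)] $\|y_k\|\le\rho+\ep$ for all $k$, and $\delta(y_k)\le\delta(x_k)$.
\item[(b)] If $F\subset\{n+1,n+2,\dots\}$ and $|F|\le n$, then $\|u-u'\|\ge\rho-\ep$ for all $u\in\conv\{y_k:k\in F\}$ and $u'\in\lin\{y_1,\dots,y_n\}$.
\end{itemize}
\end{lemma}

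\begin{proof}
Let $X_0$ be the closed linear span of $(x_k)$ and put $c=\dd(x^{**},X)$. The norm of $x^{**}$ on the annihilator of $\{x_1,\dots,x_j\}$ equals its distance from $\lin\{x_1,\dots,x_j\}$, which is at least $c$. So there is $\varphi_j\in B_{X^*}$ vanishing at $x_1,\dots,x_j$ with $x^{**}(\varphi_j)>c-\frac1j$. Note that $\varphi_j\to0$ pointwise on $X_0$.

Pass to a subsequence, still denoted by $(x_k)$, such that $\varphi_j(x_k)>c-\frac1j$ whenever $j\le k$. This does not increase $\delta$. By the theorem of Brunel and Sucheston \cite{BS} (see also \cite{BL}), a further subsequence has the property that
\[
\tau(z,a)=\lim_{\substack{k_1<\dots<k_m\\ k_1\to\infty}}\Bigl\|z-\sum_{i=1}^ma_ix_{k_i}\Bigr\|
\]
exists for all $z\in X_0$, all $m$ and all probability vectors $a=(a_1,\dots,a_m)$. Let $\rho$ be the infimum of all these limits. Since $\tau(z,a)\ge c-\frac1j-\varphi_j(z)$ for each $j$, we have $\rho\ge c$.

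Given $\ep>0$, choose $z$, $a=(a_1,\dots,a_m)$ and $n_0$ such that
\begin{equation}\label{center}
\Bigl\|z-\sum_{i=1}^ma_ix_{k_i}\Bigr\|\le\rho+\ep\qquad\text{whenever }n_0<k_1<\dots<k_m.
\end{equation}
Let $A\subset\en$ be a large finite set and let $k_1<\dots<k_L$ be its elements greater than $n_0$. By \eqref{center}, the mean of the vectors $\sum_ia_ix_{k_{i+j}}$, $0\le j\le L-m$, is within $\rho+\ep$ of $z$. It differs from $|A|^{-1}\sum_{k\in A}x_k$ by $O((m+n_0)/|A|)$, uniformly in $A$. Hence $\ces(x_k)\le\rho+\ep$. As $\ep$ is arbitrary, our subsequence has Ces\`aro radius at most $\rho$.

Now put $y'_j=\sum_{i=1}^ma_ix_{n_0+(j-1)m+i}-z$. Every subsequence of $(y_j')$ satisfies (a). If $u'\in X_0$ and $b=(b_1,\dots,b_n)$ is a probability vector, then
\[
\lim_{\substack{j_1<\dots<j_n\\ j_1\to\infty}}\Bigl\|u'-\sum_{i=1}^nb_iy'_{j_i}\Bigr\|=\tau\bigl(u'+z,(b_1a,\dots,b_na)\bigr)\ge\rho.
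\]
These functions of $(u',b)$ have a common Lipschitz constant, so the convergence is uniform on compact sets.

We choose a subsequence $(y_k)$ of $(y'_j)$ inductively. Once $y_1,\dots,y_n$ are chosen, we take all later indices so large that the above norm is at least $\rho-\ep$ for all $b$ and all $u'\in\lin\{y_1,\dots,y_n\}$ with $\|u'\|\le2\rho$. This gives (b) for $\|u'\|\le2\rho$. For $\|u'\|>2\rho$ it follows from (a).
\end{proof}

Let $\cS$ be the set of nonempty finite strictly increasing sequences in $\en$. We call $w:\cS\to[0,1]$ a \emph{rule} if for each infinite strictly increasing sequence $l=(l_0,l_1,\dots)$ there is $h\in\en$ such that the numbers $w(l_0,\dots,l_k)$ are positive for $k<h$, vanish for $k\ge h$, and have sum $1$. We regard $w(l_0,\dots,l_k)$ as the weight of the step from $l_k$ to $l_{k+1}$, fixed before $l_{k+1}$ is known.

\begin{lemma}\label{weights}
Let $(y_k)$ be a bounded sequence in $X$, let $\gamma>\delta(y_k)$ and $\eta>0$. For $i<j$ put
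\[
B(i,j)=\{\varphi\in B_{X^*}:|\varphi(y_j-y_i)|\ge\gamma\}.
\]
There is a rule $w\le\eta$ such that for every strictly increasing $l$ and every $\varphi\in B_{X^*}$,
\begin{equation}\label{flat}
\sum_{k:\ \varphi\in B(l_k,l_{k+1})}w(l_0,\dots,l_k)\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $K\subset B_{X^*}$ be weak$^*$ compact and $n\in\en$. Call $(K,n)$ \emph{good} if for every $\eta>0$ there is a rule $w\le\eta$ satisfying \eqref{flat} for all $\varphi\in K$ and all $l$ with $l_0\ge n$. The pair $(\emptyset,n)$ is good, since we may give weight $1/N$ to each of the first $N$ steps. For $s=(l_0,\dots,l_k)\in\cS$ define the weak$^*$ compact set
\[
K_s=K\cap\bigcup_{i<k}B(l_i,l_{i+1}).
\]
We claim that \emph{if $(K_s,\max s)$ is good for every $s$ with $\min s\ge n$, then $(K,n)$ is good.}

Fix $\eta>0$ and an integer $N\ge2/\eta$. If $\min s\ge n$, let $w_s$ be a rule witnessing that $(K_s,\max s)$ is good, with $\eta/2$ in place of $\eta$. For the remaining $s$ let $w_s$ be any rule. Given $l$, define $0=k_0<k_1<\dots<k_N$ as follows. Put $s_j=(l_0,\dots,l_{k_j})$ and let $k_{j+1}$ be the first $k>k_j$ with $w_{s_j}(l_{k_j},\dots,l_k)=0$. Set
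\[
w(l_0,\dots,l_k)=\frac1N\,w_{s_j}(l_{k_j},\dots,l_k)\qquad\text{for }k_j\le k<k_{j+1},\ 0\le j<N,
\]
and $w(l_0,\dots,l_k)=0$ for $k\ge k_N$. The block $[k_j,k_{j+1})$ containing $k$ is determined by $l_0,\dots,l_k$. So $w$ is well defined, it is a rule, and $w\le1/N\le\eta$.

Let $l_0\ge n$ and $\varphi\in K$. The first block containing some $k$ with $\varphi\in B(l_k,l_{k+1})$ contributes at most $1/N$ to the sum in \eqref{flat}. For each later block $[k_j,k_{j+1})$ we have $\varphi\in K_{s_j}$, so that block contributes at most $\eta/(2N)$. The sum is thus at most $1/N+\eta/2\le\eta$, which proves the claim.

Suppose that $(K^1,n_1)=(B_{X^*},1)$ is not good. Repeated use of the claim gives pairs $(K^j,n_j)$ which are not good, and $t_j\in\cS$, with
\[
\min t_j\ge n_j,\qquad K^{j+1}=(K^j)_{t_j},\qquad n_{j+1}=\max t_j.
\]
All the sets $K^j$ are nonempty. In particular each $t_j$ has at least two terms, and so $n_j\to\infty$. By compactness there is $\varphi\in\bigcap_jK^j$. For every $j$ there are $i'>i\ge n_j$ with $|\varphi(y_{i'}-y_i)|\ge\gamma$. This contradicts $\gamma>\delta(y_k)$. Hence $(B_{X^*},1)$ is good, as required.
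\end{proof}

The third lemma arranges the weights along a finite search tree.

\begin{lemma}\label{tree}
Let $w\le\eta$ be a rule. There is a finite set $T$ of finite words in the digits $0,1$, closed under taking initial segments, and for each $t\in T$ there are a number $a(t)\in(0,\eta]$ and natural numbers $\ell(t)<m(t)$, with the following properties.

Let $\sigma\in\{0,1\}^\en$ and let $t_j=(\sigma_1,\dots,\sigma_{j-1})$, $j=1,\dots,h$, be its initial segments belonging to $T$. Put $L=\{j\le h:\sigma_j=0\}$ and $R=\{j\le h:\sigma_j=1\}$. Then:
\begin{itemize}
\item[(i)] $\sum_{j\le h}a(t_j)=1$.
\item[(ii)] If $j_0<j_1<\dots$ are the elements of $L$, there is a strictly increasing sequence $l$ with $\ell(t_{j_k})=l_k$, $m(t_{j_k})=l_{k+1}$ and $a(t_{j_k})\le w(l_0,\dots,l_k)$ for all such $k$.
\item[(iii)] There is $n\ge|R|$ such that $m(t_j)>n$ for $j\in R$, $m(t_j)\le n$ for $j\in L$, and $\ell(t_j)\le n$ for all $j\le h$.
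\end{itemize}
\end{lemma}

\begin{proof}
For $s=(l_0,\dots,l_k)\in\cS$ let $W(s)=1-\sum_{i<k}w(l_0,\dots,l_i)$ be the weight not yet used. Since $w$ is a rule, $W(s)>0$ implies $w(s)>0$, and the set $\{s:W(s)>0\}$ contains no infinite chain of successive extensions.

For $s\in\cS$, $b\in[0,W(s)]$ and $n\ge\max s$ we define a finite labelled tree $T(s,b,n)$ in which all labels $m(t)$ exceed $n$. If $b=0$, it is empty. If $b>0$, we proceed in this order.
\begin{enumerate}
\item At the root put $a=\min\{b,w(s)\}$ and $\ell=\max s$.
\item After the digit $1$ attach the tree $T(s,b-a,n+1)$.
\item Label the root by an integer $m>n$ greater than all labels $m(t)$ in that tree.
\item After the digit $0$ attach the tree $T(s^\frown m,b-a,m)$.
\end{enumerate}
The last step is allowed, because $b-a\le W(s)-w(s)=W(s^\frown m)$. The recursion is well founded: step (4) passes to a proper extension of $s$, while step (2) keeps $s$ and lowers the integer $\lceil b/w(s)\rceil$.

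Take $T=T((1),1,1)$. Assertion (i) holds because $b$ decreases by $a(t)$ at each node, and a path ends exactly when $b=0$. Assertion (ii) holds because $s$ starts as $(1)$ and is extended by $m(t_j)$ exactly when $j\in L$.

For (iii), observe that the labels $m$ in the subtree after the digit $1$ at a node $t$ are smaller than $m(t)$, and those after the digit $0$ are larger. Moreover, the third parameter increases at every step, so $m(t)>1+i$ if the word $t$ contains $i$ ones. If $R=\emptyset$, any large $n$ works. Otherwise let $j^*=\max R$ and $n=m(t_{j^*})-1$. Then $n\ge|R|$. The other labels $m(t_j)$ with $j\in R$ exceed $m(t_{j^*})$, and those with $j\in L$ are smaller than $m(t_{j^*})$. Finally, each $\ell(t_j)$ is either $1$ or one of the latter labels.
\end{proof}

We can now prove Theorem~\ref{main}. Let $(x_k)$ be bounded, write $\delta=\delta(x_k)$, and fix $x^{**}\in\clu(x_k)$. Let $\rho$ be given by Lemma~\ref{normal}. Both \eqref{main1} and \eqref{main2} will follow once we show that $\rho\le C\delta$. The last assertion of the theorem then follows by applying \eqref{easy} and \eqref{main2} to subsequences.

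\smallskip
\emph{The martingale.}
Let $g_1,\dots,g_N$ be a real martingale difference sequence on a finite probability space. Let $E$ be an event of probability $q$, and let $\lambda,M>0$ be constants such that
\[
\sum_{i=1}^Ng_i=\lambda\ \text{ on }E,\qquad\sum_{i=1}^N|g_i|\le M\ \text{ everywhere}.
\]
Put $\kappa=\Ex\bigl(\one_E\,|\sum_i\ep_ig_i|\bigr)$. Two choices of these data will be made at the end. We first prove that
\begin{equation}\label{key}
(\lambda q-2\beta\kappa)\,\rho\le\beta M(1-q)\,\delta.
\end{equation}

Fix $\ep>0$, $\gamma>\delta$ and $\eta>0$. Take $(y_k)$ from Lemma~\ref{normal}, then $w$ from Lemma~\ref{weights}, and then $T$ from Lemma~\ref{tree}. Let $H$ exceed the length of every word in $T$. Take $H$ independent copies $(g_{j,1},\dots,g_{j,N},E_j)$, $j\le H$, of $(g_1,\dots,g_N,E)$. Put $\sigma_j=\one_{E_j}$ and $t_j=(\sigma_1,\dots,\sigma_{j-1})$. If $t_j\in T$, let
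\[
a_j=a(t_j),\qquad v_j=y_{m(t_j)}-y_{\ell(t_j)},
\]
and otherwise let $a_j=0$ and $v_j=0$. Then $\|v_j\|\le D:=2(\rho+\ep)$, and $a_j$, $v_j$ depend only on the first $j-1$ copies. Hence the variables
\[
d_{j,i}=g_{j,i}\,a_jv_j,
\]
ordered lexicographically, form a martingale difference sequence. It is of Paley--Walsh type if $(g_i)$ is a Rademacher sequence.

Let $(\ep_{j,i})$ be an independent Rademacher family and put $G_j=\sum_i\ep_{j,i}g_{j,i}$, so that $|G_j|\le M$. Let $L$ and $R$ be the random sets of Lemma~\ref{tree}, and define
\[
\Lambda=\sum_{j\in R}a_j=\sum_{j\le H}a_j\one_{E_j},\qquad\Psi=\sum_{j\le H}a_j\one_{E_j}|G_j|.
\]

\smallskip
\emph{The left-hand side of \eqref{dec}.}
Fix a sample point and take $n$ from Lemma~\ref{tree}(iii). Since $\sum_ig_{j,i}=\lambda$ for $j\in R$, we have
\[
\sum_{j,i}d_{j,i}\in\lambda\sum_{j\in R}a_jy_{m(t_j)}+\lin\{y_1,\dots,y_n\}.
\]
There are at most $n$ indices $m(t_j)$ with $j\in R$, and all of them exceed $n$. Lemma~\ref{normal}(b) therefore gives
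\begin{equation}\label{lower}
\Bigl\|\sum_{j,i}d_{j,i}\Bigr\|\ge\lambda\Lambda(\rho-\ep).
\end{equation}

\smallskip
\emph{The right-hand side of \eqref{dec}.}
We have $\sum_{j,i}\ep_{j,i}d_{j,i}=\sum_ja_jG_jv_j$. The terms with $j\in R$ add up to a vector of norm at most $D\Psi$. Let $\varphi\in B_{X^*}$. By Lemma~\ref{tree}(ii) and \eqref{flat}, the indices $j\in L$ with $|\varphi(v_j)|\ge\gamma$ have total weight at most $\eta$. Thus
\[
\sum_{j\in L}a_j|\varphi(v_j)|\le\gamma(1-\Lambda)+D\eta.
\]
Taking the supremum over $\varphi$, we obtain at every sample point
\begin{equation}\label{upper}
\Bigl\|\sum_{j,i}\ep_{j,i}d_{j,i}\Bigr\|\le D\Psi+M\bigl(\gamma(1-\Lambda)+D\eta\bigr).
\end{equation}

\smallskip
\emph{Comparison.}
Since $\sum_ja_j=1$, we have $\Psi-\kappa=\sum_ja_j(\one_{E_j}|G_j|-\kappa)$. The terms of this sum are orthogonal, because the $j$-th bracket has mean zero and is independent of $a_j$ and of all earlier terms. As $\sum_ja_j^2\le\eta$, we get $\Ex(\Psi-\kappa)^2\le M^2\eta$. In the same way $\Ex(\Lambda-q)^2\le\eta$. Also $0\le\Psi\le M$ and $0\le\Lambda\le1$, so $\|\Psi-\kappa\|_p$ and $\|\Lambda-q\|_p$ tend to $0$ with $\eta$.

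We insert \eqref{lower} and \eqref{upper} into \eqref{dec} and let $\eta\to0$. This yields
\[
\lambda q(\rho-\ep)\le\beta\bigl(2(\rho+\ep)\kappa+M\gamma(1-q)\bigr).
\]
Letting $\ep\to0$ and $\gamma\to\delta$, we arrive at \eqref{key}.

\smallskip
\emph{Dyadic decoupling.}
Let $g_1,\dots,g_N$ be a Rademacher sequence and let $E$ be the event that all $g_i$ equal $1$. Then $\lambda=M=N$, $q=2^{-N}$ and $\kappa\le q\sqrt N$. For $N=\lceil16\beta^2\rceil$ we have $2\beta\sqrt N\le N/2$. So \eqref{key} gives $\frac12qN\rho\le\beta N\delta$, and hence
\[
\rho\le\beta\,2^{N+1}\delta\le\beta\,2^{16\beta^2+2}\,\delta.
\]

\smallskip
\emph{The property UMD$^-$.}
Let $A_1,\dots,A_N$ be independent events of probability $\theta\in(0,1)$. Put
\[
g_i=(\theta-\one_{A_i})\prod_{k<i}(1-\one_{A_k}),
\]
and let $E$ be the event that no $A_i$ occurs. On $E$ each $g_i$ equals $\theta$. Thus $\lambda=N\theta$, $q=(1-\theta)^N\ge1-N\theta$ and $\kappa\le q\theta\sqrt N$, and we may take $M=1+N\theta$. Dividing \eqref{key} by $\theta$ and letting $\theta\to0$, we get
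\[
(N-2\beta\sqrt N)\,\rho\le\beta N\delta.
\]
Letting $N\to\infty$ gives $\rho\le\beta\delta$. The theorem is proved.\hfill$\Box$

\section{Proof of Example~\ref{ex1}}\label{sec:ex1}

We use a James-type norm built on the modified Schreier families. Let $\cA_0$ consist of the subsets of $\en$ with at most one element, and let
\[
\cA_{j+1}=\{A_1\cup\dots\cup A_n:\ n\in\en,\ A_i\in\cA_j\text{ and }A_i\subset[n,\infty)\text{ for }i\le n\}.
\]
By induction, each $\cA_j$ consists of finite sets, is closed under taking subsets, and is compact in $\{0,1\}^\en$. To check compactness, consider a sequence in $\cA_{j+1}$. Along a subsequence the corresponding numbers $n$ are either constant, and then compactness of $\cA_j$ applies, or tend to infinity, and then the sets tend to $\emptyset$.

A finite set $A$ divides $\en$ into $|A|+1$ intervals, by a cut right after each point of $A$. For $x\in\ell_1$ let $V_A(x)=\sum_I|\sum_{k\in I}x(k)|$, where $I$ runs over these intervals. Clearly $V_A\le V_{A'}$ if $A\subset A'$. Put
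\[
N_j(x)=\sup_{A\in\cA_j}V_A(x),\qquad\|x\|=\sum_{j=0}^\infty2^{-j}N_j(x)\le2\|x\|_1.
\]
The functionals $s^*_m(x)=\sum_{k>m}x(k)$, $m\ge0$, are dominated by $N_0$, so $\|\cdot\|$ is a norm. Let $Y$ be the completion of $\ell_1$ in this norm.

We first show that the unit vectors $(e_k)$ are weakly Cauchy in $Y$. Let $K_j$ be the compact set of those $f\in\{-1,1\}^\en$ for which $\{k:f(k)\ne f(k+1)\}\in\cA_j$. Then
\[
N_j(x)=\sup_{f\in K_j}\Bigl|\sum_kf(k)x(k)\Bigr|.
\]
So $Y$ embeds isometrically in $(\bigoplus_jC(K_j))_{\ell_1}$, with $e_k$ sent to $(2^{-j}\pi_k)_j$, where $\pi_k(f)=f(k)$. Every $f\in K_j$ is eventually constant. By the dominated convergence theorem, $\sum_j2^{-j}\int\pi_k\,d\mu_j$ converges as $k\to\infty$ for each bounded sequence of measures $\mu_j$ on $K_j$. This proves the assertion.

The functionals $s_m^*$ have norm at most $1$ and tend to $0$ pointwise on $Y$, while the weak$^*$ limit of $(e_k)$ takes the value $1$ at each of them. So this limit is not in $Y$, and $Y$ is not weakly sequentially complete.

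Let $Y_n$ be the closed span of $\{e_k:k\ge n\}$, which has finite codimension. Let $n\ge9^d$ and let $F\subset Y_n$ be $d$-dimensional. By a small perturbation, it suffices to show that $F$ is $4$-isomorphic to a subspace of $\ell_1$ when $F\subset\lin\{e_k:k\ge n\}$.

Choose a $\frac14$-net $z_1,\dots,z_m$ in the unit sphere of $F$ with $m\le9^d\le n$. For each $j$ and $i$ choose $A_{j,i}\in\cA_j$ with $V_{A_{j,i}}(z_i)=N_j(z_i)$. Cuts after points smaller than $n$ do not affect this value, so we may assume that $A_{j,i}\subset[n,\infty)$. Then $A_j=\bigcup_{i\le m}A_{j,i}$ belongs to $\cA_{j+1}$. The seminorm
\[
V(x)=\sum_{j=0}^\infty2^{-j}V_{A_j}(x)
\]
therefore satisfies $V(x)\le\sum_j2^{-j}N_{j+1}(x)\le2\|x\|$. Also $V(z_i)\ge\|z_i\|=1$ for all $i$, and hence $V\ge\frac12$ on the unit sphere of $F$. Since $V(x)$ is the $\ell_1$-norm of a linear image of $x$, the proof is complete.

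\section{Proof of Example~\ref{ex2}}\label{sec:ex2}

As in \cite[Section~4]{KPS}, we add a small multiple of the $\ell_1$-norm to a norm that is not weakly sequentially complete. With the notation of the previous section, let $X_n$ be the space of all $x\in\ell_1$ supported in $[n,\infty)$, with the norm
\[
|x|_n=\|x\|+\frac1n\|x\|_1.
\]
Put $X=(\bigoplus_nX_n)_{\ell_1}$ and let $P_n$ be the coordinate projections. Each $X_n$ is $(2n+1)$-isomorphic to $\ell_1$. So $X$ is separable and, as an $\ell_1$-sum of Schur spaces, has the Schur property.

The map $x\mapsto(x,\frac1nx)$ embeds $X_n$ isometrically in $Y_n\oplus_1\ell_1$. Since $(e_k)$ is weakly Cauchy in $Y$, the sequence $(e_k)_{k\ge n}$ in the $n$-th summand of $X$ satisfies $\delta(e_k)\le\frac2n$. The functionals $s_m^*\circ P_n$ have norm at most $1$ and tend to $0$ pointwise on $X$ as $m\to\infty$. Every point of $\clu(e_k)$ takes the value $1$ at each of them. Therefore
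\[
\dd(\clu(e_k),X)\ge1\ge\frac n2\,\delta(e_k),
\]
and no constant $C$ works for all $n$.

It remains to consider an ultrapower $X_{\mathcal U}$. Denote the ultrapowers of the projections $P_n$ by the same letters. For all $\xi\in X_{\mathcal U}$ and $N\in\en$ we have
\[
\|\xi\|=\sum_{n\le N}\|P_n\xi\|+\Bigl\|\xi-\sum_{n\le N}P_n\xi\Bigr\|.
\]
It follows that $X_{\mathcal U}$ is the $\ell_1$-sum of the spaces $(X_n)_{\mathcal U}$, $n\in\en$, and of $Z=\bigcap_n\ker P_n$. Weak sequential completeness is preserved by $\ell_1$-sums, so we may treat each summand separately. The space $(X_n)_{\mathcal U}$ is isomorphic to an ultrapower of $\ell_1$, that is, to an $L^1$-space.

Let $F\subset Z$ be $d$-dimensional and let $N=9^d$. Then $F$ lies in the ultrapower of $(\bigoplus_{n\ge N}X_n)_{\ell_1}$, so it is $2$-isomorphic to a subspace $F'$ of this sum. The space $F'$ is contained in $(\bigoplus_{n\ge N}P_nF')_{\ell_1}$. Each $P_nF'$ is a subspace of $Y_n\oplus_1\ell_1$ of dimension at most $d$, and hence is $5$-isomorphic to a subspace of $\ell_1$ by Section~\ref{sec:ex1}. Thus every finite-dimensional subspace of $Z$ is $10$-isomorphic to a subspace of $\ell_1$. It follows that $Z$ satisfies \eqref{dec}, and it is weakly sequentially complete by Corollary~\ref{cor}.

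\section{Final remarks}\label{final}

The quantities $\delta$, $\dd$ and $\dhat$ do not change when a complex space is viewed as a real one \cite[Section~5]{KPS}. The same is clear for $\ces$ and for \eqref{dec}. So Theorem~\ref{main} holds for complex spaces, and so does Corollary~\ref{cor}, by the complex form of Rosenthal's theorem \cite{Do}.

In particular, the results apply to every \emph{analytic UMD} space \cite{Ga88}. Let $(z_k)$ be independent and uniformly distributed on the unit circle. In an analytic UMD space there is a constant $K$ such that changing the signs of the terms of a sum $\sum_kz_kv_k(z_1,\dots,z_{k-1})$ increases its $L^p$-norm by a factor of at most $K$. Put $r_k=\operatorname{sign}\operatorname{Re}z_k$ and let $v_k$ depend only on $r_1,\dots,r_{k-1}$. The conditional expectation of $z_k$ given all the $r_j$ is $\frac2\pi r_k$. Using this, the analytic UMD property and the contraction principle in turn, we obtain
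\[
\frac2\pi\Bigl\|\sum_kr_kv_k\Bigr\|_p\le\Bigl\|\sum_kz_kv_k\Bigr\|_p\le K\Bigl\|\sum_k\ep_kz_kv_k\Bigr\|_p\le2K\Bigl\|\sum_k\ep_kr_kv_k\Bigr\|_p.
\]
Thus the space has dyadic decoupling with constant $\pi K$.

By Fubini's theorem, \eqref{dec} passes from $X$ to $L^p(\mu;X)$ with the same constant. It also passes to every space crudely finitely representable in $X$ and hence, by Ribe's theorem \cite{Ri}, to every space uniformly homeomorphic to $X$. The conclusions of Theorem~\ref{main} therefore hold in all these spaces, although weak sequential completeness itself is not preserved by uniform homeomorphisms \cite{Kalton}.

\medskip

Theorem~\ref{main} gives a sufficient condition for \eqref{qwsc}. It does not characterize the spaces in Godefroy's renorming question, and we do not claim that the constant in the dyadic case is sharp. In $L^1$, by the theorem of Kadec and Pe{\l}czy\'nski, every sequence equivalent to the basis of $\ell_1$ has a subsequence with complemented span. Our method does not produce projections, and we leave the following question open.

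\begin{question}
Let $X$ be a UMD$^-$ space. Does every sequence in $X$ equivalent to the canonical basis of $\ell_1$ have a subsequence whose closed span is complemented in $X$?
\end{question}

\end{document}
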